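\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\shc}{\operatorname{sc}}
\newcommand{\bsc}{\operatorname{bsc}}
\newcommand{\smc}{\operatorname{smc}}

\title{Computing the complexity of a three-manifold is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the Matveev complexity of a compact orientable 3-manifold is NP-hard. This holds already for cusped hyperbolic manifolds, whose complexity is the least number of tetrahedra in an ideal triangulation.

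The manifolds we use are assembled from two \emph{blocks} made of regular ideal cubes, following a graph. We determine their complexity exactly, and the formula involves the maximum cut of the graph.

The same plan, applied to Turaev's shadows, shows that shadow complexity and stable map complexity are different invariants, and that it is NP-hard to tell when they agree. This answers a question of Ishikawa and Koda.
\end{abstract}

\maketitle

\section{Introduction}
Hobkirk and Spreer observed in 2026 that
\begin{quote}
\emph{determining the triangulation complexity of a given 3-manifold remains difficult.} \cite{HS}
\end{quote}
The invariant in question is the least number of tetrahedra needed to build a manifold $M$. For the manifolds considered here it equals Matveev's \emph{complexity} $c(M)$, the quantity by which 3-manifolds are tabulated. It is computable, because the homeomorphism problem is decidable \cite{Mat}, but its value is known only for the manifolds of the census and for some infinite families.

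Several other problems about 3-manifolds are known to be NP-hard. As far as we know, it was open whether computing $c(M)$ is one of them. We prove that it is, in Theorem \ref{hard:teo}.

\subsection{Outline}
Our plan resembles the one used by Koda, Martelli, and Naoe \cite{KMN} to describe the 4-manifolds of connected shadow complexity one. One fixes finitely many blocks and assembles copies of them along a graph, which bounds the complexity from above. One then shows that every efficient description of the manifold can be cut along interfaces of the same kind. The leverage for this second step comes from hyperbolic pieces made of regular ideal polyhedra, and from the short slopes in their cusps. What remains is a question about a graph.

In \cite{KMN} that last question has a tidy answer. We choose our blocks so that it is NP-hard.

\subsection{From graphs to 3-manifolds}
A regular ideal cube can be cut into five regular ideal tetrahedra in two ways. Our blocks are made of such cubes, and each block has exactly two optimal triangulations. Its boundary consists of pairs of pants, each made of a single square.

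When two adjacent blocks choose different diagonals in their common square, one extra tetrahedron repairs the mismatch. Minimising the number of mismatches is the maximum cut problem. The main work is to prove that no other triangulation does better, although an arbitrary triangulation has no reason to respect the blocks.

\subsection{Shadows}
The hyperbolic pieces of \cite{KMN} are made of regular ideal octahedra and lie above the singular set of a shadow. We apply the same plan to them. Here the optimal decomposition is unique, and the hard question is whether it can be oriented in a suitable way. This separates two invariants of 3-manifolds that Ishikawa and Koda \cite{IK} compared.

\subsection{Earlier work}
NP-hardness is known for the genus of a knot in a 3-manifold \cite{AHT}, the Heegaard genus \cite{BDS}, embeddability in $\mathbb{R}^3$ \cite{MRST}, and the problem of moving between two triangulations \cite{TT}. It is also known for minimal linear triangulations of a convex 3-polytope \cite{BDR}. The closest to our result in spirit is \cite{BDS}, where an optimal Heegaard surface is forced to split along the interfaces between some gadgets. None of these results concerns $c(M)$.

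Lower bounds for $c(M)$ come from homology and surfaces \cite{JRT, HS}, from $\rho$-invariants \cite{Cha}, and from mapping class groups \cite{LP}. We use Thurston's bound by the volume \cite{Thu}. It is sharp for the manifolds made of regular ideal tetrahedra, studied in \cite{FGGTV}, where the two subdivisions of the cube also appear. Passing from almost regular simplices to a regular tessellation is an idea of Gromov and Thurston, developed by Jungreis \cite{Jun}. Gluing along geodesic pants goes back to Adams \cite{Ada}, and bounding the slopes of a surface through its cusps to Agol \cite{Ago}.

\section{Main results}
All 3-manifolds are connected and oriented. A \emph{cusped} manifold is a compact manifold with non-empty boundary whose interior is hyperbolic, complete, and of finite volume. We often identify it with its interior.

\subsection{Complexity}
The complexity $c(M)$ of a cusped manifold is the least number of tetrahedra in an ideal triangulation of $M$. This agrees with Matveev's definition via spines \cite[Theorem 2.2.4]{Mat}.

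\begin{teo} \label{hard:teo}
The following problem is NP-hard: given an ideal triangulation of a cusped hyperbolic manifold $M$ and an integer $k$, decide whether $c(M)\leq k$.
\end{teo}

We deduce this from an exact formula. For a graph $G$, let $f(G)$ be the least number of monochromatic edges in a colouring of its vertices with two colours. So $f(G)$ is the number of edges minus the size of a maximum cut.

\begin{teo} \label{formula:teo}
There is a polynomial time construction that assigns to every connected cubic graph $G$ a cusped manifold $M_G$, tessellated by some number $n$ of regular ideal cubes. For all but finitely many $G$ we have
$$c(M_G) = 5n + 2f(G).$$
\end{teo}

\subsection{Shadows and stable maps}
The \emph{shadow complexity} $\shc(M)$ of a 3-manifold is the least number of vertices in a shadow of $M$ \cite{CT}. The \emph{stable map complexity} $\smc(M)$ is the least weighted number of non-simple crossings of a stable map of $M$ to the plane. Ishikawa and Koda proved that it equals the \emph{branched} shadow complexity $\bsc(M)$, and left open whether it always equals $\shc(M)$ \cite[Section 1.1]{IK}.

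\begin{teo} \label{shadow:teo}
There is a cusped manifold $M$ with $\shc(M)=21$ and $\smc(M)>21$. It is NP-hard to decide whether a cusped manifold satisfies $\shc(M)=\smc(M)$.
\end{teo}

\subsection{Conclusions}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm finds minimal triangulations, even when the geometry of the manifold is completely known.

Our proof needs cusps, and we do not obtain Theorem \ref{hard:teo} for closed manifolds. We do not claim that the problem lies in NP. The finite set of exceptions in Theorem \ref{formula:teo} comes from a compactness argument and is not explicit; this has no effect on Theorem \ref{hard:teo}.

\subsection{Structure of the paper}
Section \ref{straight:section} recalls how to straighten a triangulation, and Section \ref{blocks:section} introduces the blocks. The upper bound for $c(M_G)$ is in Section \ref{constructive:section}. For the lower bound, we classify the regular tessellations of the blocks in Section \ref{tess:section}, cut an efficient triangulation into pieces in Section \ref{cut:section}, and conclude in Section \ref{graph:section}. Theorem \ref{shadow:teo} is proved in Section \ref{shadow:section}.

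\section{Straight tetrahedra} \label{straight:section}

\subsection{Straightening}
Let $T$ be an ideal triangulation of a cusped manifold $M$, and let $\tilde T$ be its lift to the universal cover. Each ideal vertex of $\tilde T$ determines a parabolic point in $\partial\HH$. The \emph{straightening} $\sigma^*$ of a simplex $\sigma$ of $\tilde T$ is the convex hull of the points determined by its vertices. It may be degenerate.

A tetrahedron $\sigma$ thus has a signed volume $\nu(\sigma)$, which depends only on its image in $T$. We call $\sigma$ \emph{positive} or \emph{negative} according to the sign of $\nu(\sigma)$. Let $v=1.0149\ldots$ be the volume of the regular ideal tetrahedron. We use two standard facts.
\begin{itemize}
\item We have $|\nu(\sigma)|\leq v$, and $\nu(\sigma)=v$ only if $\sigma^*$ is regular. If $\nu(\sigma)$ is close to $v$, then $\sigma^*$ is close to being regular \cite{Thu}.
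\item For every ideal triangulation $T$ of $M$ we have $\sum_{\sigma\in T}\nu(\sigma)=\vol(M)$, see \cite{Fra}.
\end{itemize}

For $x\in M$, let $p_+(x)$ and $p_-(x)$ be the numbers of positive and negative tetrahedra of $\tilde T$ whose straightening contains a given lift of $x$. The straightened tetrahedra form a locally finite cycle, so $p_+-p_-$ is constant almost everywhere. Its integral is $\vol(M)$, and hence
\begin{equation} \label{degree:eqn}
p_+ - p_- = 1 \quad \text{almost everywhere.}
\end{equation}

\subsection{Regular tessellations}
A \emph{regular tessellation} is a face-to-face tessellation of $\HH$ by regular ideal tetrahedra. It is unique up to isometry, and it is determined by any one of its tetrahedra or triangles.

\begin{lemma} \label{volume:lemma}
Let $Z$ be a finite volume hyperbolic manifold with cusps and geodesic boundary. Let $T$ be an ideal triangulation of $Z$ with $t$ tetrahedra, in which the geodesic boundary is a union of triangles. Then $t\geq \vol(Z)/v$. If equality holds, the straightened tetrahedra belong to a regular tessellation that is invariant under $\pi_1(Z)$.
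\end{lemma}
\begin{proof}
By doubling $Z$ and $T$ along the geodesic boundary we get $\sum\nu(\sigma)=\vol(Z)$, which gives the inequality.

If equality holds, all the tetrahedra are positive and regular. Two adjacent ones are then mirror images of each other. The dual graph of $\tilde T$ is connected, so they all belong to one regular tessellation. The group $\pi_1(Z)$ permutes them, and hence preserves that tessellation.
\end{proof}

\section{The blocks} \label{blocks:section}

\subsection{Cubical manifolds}
The regular ideal cube has dihedral angles $\pi/3$. We colour its vertices black and white so that adjacent vertices have different colours. The black vertices span a regular ideal tetrahedron, whose complement consists of four more. This is the \emph{black subdivision}. It cuts every face along its black diagonal. The \emph{white subdivision} is defined in the same way. In particular the cube has volume $5v$.

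A \emph{cubical manifold} is obtained by gluing regular ideal cubes along isometries between faces, so that the total angle is $2\pi$ at the interior edges and $\pi$ at the boundary edges. The gluings match the horoball sections that are invariant under the symmetries of the cube. We therefore get a complete hyperbolic manifold with geodesic boundary. It is \emph{coloured} if all the gluings respect the colours. In that case it has a black and a white subdivision.

\subsection{Pants and pillows}
Take a face of the cube, pick two opposite vertices, and at each of them glue together the two incident sides. We get a thrice-punctured sphere. In this section and in the next four, a \emph{pair of pants} is always such a square, and the two chosen vertices are its \emph{folds}. In a coloured manifold we call it \emph{black} or \emph{white} according to the colour of the folds. The diagonal joining the folds exhibits it as the double of an ideal triangle.

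Any two pairs of pants are related by isometries that match the squares and the folds, and these exist with either orientation.

A \emph{pillow} is the double of a face along its boundary. It has isometries of either orientation that preserve the two squares and exchange the colours.

\subsection{A piece with four cubes}
We number the black vertices of the cube $1,2,3,4$ and write $ij$ for the face that contains $i$ and $j$. Let $\alpha,\beta$ be a basis of $(\Z/2\Z)^2$, and take four copies $C_x$ of the cube, with $x\in(\Z/2\Z)^2$. We glue
\begin{itemize}
\item the faces $13$ and $14$ of $C_x$ to the same faces of $C_{x+\alpha}$,
\item the faces $23$ and $24$ of $C_x$ to the same faces of $C_{x+\beta}$,
\end{itemize}
in each case via the reflection of the face in its black diagonal. Call the result $U$.

\begin{lemma}
The space $U$ is a connected, oriented, coloured cubical manifold. Its boundary consists of four black pairs of pants and two pillows.
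\end{lemma}
\begin{proof}
The gluings preserve the colours and reverse the orientations of the faces, and $\alpha,\beta$ generate the group. It remains to follow the edges. We write $(ij,ik)_x$ for the edge of $C_x$ between the faces $ij$ and $ik$. The edges are identified in triples:
\begin{align*}
(12,13)_x &\sim (13,14)_{x+\alpha} \sim (14,12)_x, \\
(12,23)_x &\sim (23,24)_{x+\beta} \sim (24,12)_x, \\
(34,13)_x &\sim (13,23)_{x+\alpha} \sim (23,34)_{x+\alpha+\beta}, \\
(34,14)_x &\sim (14,24)_{x+\alpha} \sim (24,34)_{x+\alpha+\beta}.
\end{align*}
Each triple is a boundary edge with angle $\pi$. By the first two lines, the face $12$ of each cube closes up to a pair of pants with folds $1$ and $2$. By the last two, the faces $34$ of $C_x$ and $C_{x+\alpha+\beta}$ are glued along their whole boundaries by the reflection in the black diagonal. They form a pillow.
\end{proof}

\subsection{The two blocks}
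Take two copies of $U$. Glue the pillows of the first to those of the second via orientation-reversing isometries that match the squares and exchange the colours. Then swap the colours in the second copy. We get a coloured cubical manifold with 8 cubes, bounded by four black and four white pairs of pants.

Gluing two pairs of pants of the same colour, with folds matched, respects the colouring. In this way we close up some boundary components and obtain two coloured blocks:
\begin{itemize}
\item the block $V$, bounded by two black and two white pairs of pants;
\item the block $E$, bounded by two black pairs of pants.
\end{itemize}
Each has 8 cubes, and each contains both a black and a white pair of pants.

\section{The constructive part} \label{constructive:section}

\subsection{Assembling}
Let $G$ be a connected cubic graph. Let $H$ consist of two copies of $G$, with an edge joining the two copies of each vertex. It is a connected 4-regular graph, with some number $m$ of vertices. We orient it so that two edges enter and two edges leave each vertex.

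We fix once and for all an orientation-reversing isometry between the two boundary components of $E$ that matches the folds. A \emph{neck} is a chain of $m^4$ copies of $E$, glued via this isometry. The pairs of pants between consecutive copies are its \emph{joints}.

Take a copy $V_w$ of $V$ for each vertex $w$ of $H$, and a neck for each edge. If the edge goes from $w$ to $w'$, we attach the start of the neck to a black boundary component of $V_w$ and its end to a white boundary component of $V_{w'}$. Folds are always matched with folds. The first gluing respects the colours, and the second exchanges them.

The result is the cusped cubical manifold $M_G$. It has
$$n = 8m(1+2m^4)$$
cubes, and its volume is $5nv$.

\subsection{The upper bound}

\begin{prop} \label{upper:prop}
A colouring of the vertices of $H$ with $k$ monochromatic edges gives an ideal triangulation of $M_G$ with $5n+k$ tetrahedra. In particular $c(M_G)\leq 5n+2f(G)$.
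\end{prop}
\begin{proof}
We subdivide $V_w$ and the two necks that leave it according to the colour of $w$. The subdivisions match on every square, except possibly at the end of a neck. There the gluing exchanges the colours, so the two diagonals differ precisely when the edge is monochromatic. In that case we insert a flat tetrahedron between the two triangulations of the square.

For the last assertion, colour one copy of $G$ optimally and the other copy in the opposite way.
\end{proof}

Any colouring thus gives a triangulation of $M_G$ in polynomial time.

\section{Regular tessellations of the blocks} \label{tess:section}
The universal cover of a coloured cubical manifold $Z$ is part of a tessellation of $\HH$ by coloured cubes. The black and white subdivisions of these cubes are two regular tessellations, both invariant under $\pi_1(Z)$. We show that for our blocks there are no others.

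\begin{prop} \label{two:prop}
Let $Z$ be a coloured cubical manifold, possibly with infinitely many cubes, that contains a black and a white pair of pants. Then every regular tessellation invariant under $\pi_1(Z)$ is the black or the white one.
\end{prop}

The reason is that a pair of pants has three slopes of length 2 in the cusps of the tessellation of its own colour, and this leaves very little room. We phrase the argument with lattices.

\subsection{Lattices}
Let $\calO$ be the ring of integers of $K=\Q(\sqrt{-3})$. It is a principal ideal domain in which $2$ is prime. The regular tessellation $\calT_0$ that contains the triangle $(0,1,\infty)$ has stabiliser $\mathrm{PGL}_2(\calO)$ in $\mathrm{PGL}_2(\C)$. Hence the regular tessellations $g\calT_0$ correspond bijectively to the \emph{lattices} $\Lambda=g\calO^2\subset\C^2$, considered up to scalars.

If a unipotent matrix $u$ preserves the tessellation, then $u\Lambda=\Lambda$. Indeed $\lambda u\Lambda=\Lambda$ for some scalar $\lambda$. Taking trace and determinant, we see that $2\lambda\in\calO$ and that $\lambda^2$ is a unit, so $\lambda$ is a unit of $\calO$.

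\begin{lemma} \label{lattice:lemma}
A lattice $\Lambda$ invariant under
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
is, up to a scalar, either $\calO^2$ or a sublattice of index $4$ in $\calO^2$.
\end{lemma}
\begin{proof}
Let $I_1,I_2\subset\C$ be the projections of $\Lambda$ to the two coordinate axes, and let $J_1,J_2$ be its intersections with them. Invariance gives
$$2I_2\subset J_1, \qquad 2I_1\subset J_2.$$
So the four modules are non-zero, and hence free of rank one. Both $I_1/J_1$ and $I_2/J_2$ are isomorphic to $\Lambda/(J_1\oplus J_2)$. Therefore $J_1=dI_1$ and $J_2=dI_2$ for the same $d\in\calO$.

Rescale so that $I_1=\calO$ and $I_2=a\calO$. Then $2a/d$ and $2/(ad)$ lie in $\calO$. So does their product, and hence $d$ divides $2$.

If $d$ is a unit, then $\Lambda=\calO\oplus a\calO$, where $a$ equals $\frac12$, $1$, or $2$ up to units. Otherwise $d$ equals $2$ up to units, $a$ is a unit, and $\Lambda$ has index 4 in $\calO^2$.
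\end{proof}

\subsection{Proof of Proposition \ref{two:prop}}
Let $\Lambda_b$ and $\Lambda_w$ be lattices for the black and white tessellations. A black pair of pants is the double of a triangle of the black tessellation. In coordinates where that triangle is $(0,1,\infty)$, we may take $\Lambda_b=\calO^2$, and the group of the pair of pants is generated by the two matrices of Lemma \ref{lattice:lemma}.

So every invariant tessellation other than the black one is represented by a sublattice of index 4 in $\Lambda_b$. The same holds with the colours exchanged.

Suppose that $\Lambda$ represents a third invariant tessellation. After rescaling, both $\Lambda$ and $\Lambda_w$ have index 4 in $\Lambda_b$. Moreover some multiple $\lambda\Lambda$ has index 4 in $\Lambda_w$, and hence index 16 in $\Lambda_b$. Then $\lambda\in K$, and comparing covolumes gives $|\lambda|^4=4$. But $2$ is prime in $\calO$, so it is not the norm of an element of $K$. \qed

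\section{Proof of Theorem \ref{formula:teo} I: cutting the necks} \label{cut:section}
We now show that an efficient triangulation must contain a joint of every neck.

\begin{prop} \label{cut:prop}
The following holds if $m$ is large enough. Let $T$ be an ideal triangulation of $M_G$ with at most $5n+m$ tetrahedra. Then every neck has a joint $P$ such that two triangles of $T$ form an embedded thrice-punctured sphere, whose straightening is $P$ cut along one of the two diagonals of its square.
\end{prop}

Throughout the section $m$ is large. We write $a\lesssim b$ if $a$ is at most $b$ times a constant that depends only on the blocks.

\subsection{Good tetrahedra}
For a positive tetrahedron $\sigma$, let $o(\sigma)$ be the volume of the part of $\sigma^*$ that lies over the set $\{p_+\geq2\}$. For the other tetrahedra set $o(\sigma)=0$. The \emph{defect} of $\sigma$ is
$$\delta(\sigma) = v-\nu(\sigma)+o(\sigma)\geq 0.$$
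By hypothesis $\sum(v-\nu(\sigma))\leq mv$. In particular the negative tetrahedra have total volume $\int p_-\leq mv$. By \eqref{degree:eqn} we get
$$\sum o(\sigma)=\int_{\{p_+\geq2\}}p_+\leq 2\int (p_+-1) = 2\int p_-\leq 2mv.$$
The total defect is therefore at most $3mv$.

We call a tetrahedron \emph{good} if $\delta(\sigma)\leq m^{-1/4}$, and \emph{bad} otherwise. We record three consequences.
\begin{enumerate}
\item The number of bad tetrahedra in $T$ is $\lesssim m^{5/4}$.
\item Good tetrahedra are positive, and they are arbitrarily close to being regular as $m\to\infty$.
\item The straightenings of two distinct good tetrahedra of $\tilde T$ overlap in volume at most $m^{-1/4}$.
\end{enumerate}
The \emph{centre} of a good tetrahedron is the centre of the ball inscribed in $\sigma^*$. The centre of a triangle with non-degenerate straightening is defined in the same way. We use the same word for the images of these points in $M_G$.

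\subsection{A clean stretch}

\begin{lemma} \label{clean:lemma}
There is a number $R=R(m)$, tending to infinity with $m$, with the following property. Every neck contains a copy $E_0$ of $E$, with at least $R$ copies on each side, such that:
\begin{itemize}
\item some good tetrahedron has its centre in $E_0$;
\item no face of a bad tetrahedron has its centre in $E_0$ or in the $R$ copies on either side of it.
\end{itemize}
\end{lemma}
\begin{proof}
Fix small symmetric horoball sections in the cubes. The \emph{depth} of a point is its distance from the complement of these horoballs. Fix also a small ball $D\subset E$ of depth zero.

We \emph{mark} a copy of $E$ if it contains the centre of a face of a bad tetrahedron, or if the straightened bad tetrahedra cover more than half of the volume of its ball $D$. By (1), the number of marked copies is $\lesssim m^{5/4}$. The neck has $m^4$ copies, so it contains a run of $\ell\gtrsim m^{11/4}$ consecutive unmarked ones.

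Remove $\lfloor\ell/6\rfloor$ copies from each end of the run. It suffices to show that the remaining copies contain the centre of a good tetrahedron. Suppose that they do not, and let $\mathcal D$ be the union of the balls $D$ in the middle third of the run. By \eqref{degree:eqn} and the absence of marks, the good tetrahedra cover at least half of $\mathcal D$, which is a volume $\gtrsim\ell$.

Let $r$ be the least distance between $\mathcal D$ and the centre of a good tetrahedron. A shortest path stays at depth at most $r$, and it crosses $\gtrsim\ell$ copies of $E$ from one boundary component to the other. Each crossing has length $\gtrsim e^{-r}$. Indeed the two boundary components of $E$ are disjoint, and in the cusps they are disjoint vertical walls. So $r\gtrsim\ell e^{-r}$, and hence $e^{2r}\gtrsim\ell$.

In an almost regular ideal tetrahedron, the points at distance at least $r$ from the centre have volume $\lesssim e^{-2r}$. So each good tetrahedron covers a volume $\lesssim1/\ell$ of $\mathcal D$. There are at most $5n+m\lesssim m^5$ tetrahedra. We get $\ell^2\lesssim m^5$, which contradicts $\ell\gtrsim m^{11/4}$ when $m$ is large.
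\end{proof}

\subsection{Proof of Proposition \ref{cut:prop}}
Suppose that the proposition fails for a sequence of triangulations $T_m$ and necks, with $m\to\infty$. We pass to subsequences without further mention.

Let $\HH/\Gamma$ be the bi-infinite chain of copies of $E$. It is a coloured cubical manifold. We identify the $2R+1$ copies given by Lemma \ref{clean:lemma} with a portion of this chain centred at a fixed copy $E_0$. Fix a lift $\tilde E_0\subset\HH$ of $E_0$, and let $\Omega_m$ be the lift of the portion that contains it.

The convex sets $\Omega_m$ exhaust $\HH$, and their stabilisers exhaust $\Gamma$. We identify the universal cover of the $m$-th manifold with $\HH$ so that it contains $\Omega_m$ as a lift of the same portion. In particular every $\gamma\in\Gamma$ acts on $\tilde T_m$ when $m$ is large.

\smallskip
\emph{A first tetrahedron.}
Let $\sigma_m\in\tilde T_m$ be good, with centre in $\tilde E_0$. The centres stay in a compact subset of $E_0$. Otherwise they would go deep into a cusp, where a parabolic element of $\pi_1(E_0)$ moves them by a distance tending to zero. Then $\sigma_m^*$ would overlap its translate in a definite volume, contradicting (3).

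After translating by $\pi_1(E_0)$, we may therefore suppose that $\sigma_m^*$ converges to a regular ideal tetrahedron. Let $\calT$ be the regular tessellation that contains it.

\smallskip
\emph{The whole tessellation.}
We claim that for each tetrahedron $\tau\in\calT$ there are good tetrahedra $\tau_m\in\tilde T_m$, defined for large $m$, with $\tau_m^*\to\tau$.

Suppose that this holds for $\tau$, and let $\tau'$ be adjacent to $\tau$ along a face. Let $\tau'_m$ be the tetrahedron adjacent to $\tau_m$ along the corresponding face. The centre of that face converges, so it lies in $\Omega_m$ for large $m$. By Lemma \ref{clean:lemma} the tetrahedron $\tau'_m$ is good. Being positive, it lies on the other side of the face, and being almost regular, it converges to $\tau'$. The claim follows by induction. By (3), the sequence $\tau_m$ is eventually unique.

\smallskip
\emph{Invariance.}
Let $\gamma\in\Gamma$ and $\tau\in\calT$. The good tetrahedra $\gamma\tau_m$ converge to $\gamma\tau$, which overlaps some $\tau'\in\calT$ in positive volume. By (3) we have $\gamma\tau_m=\tau'_m$ for large $m$, and hence $\gamma\tau=\tau'$.

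So $\calT$ is invariant under $\Gamma$, and by Proposition \ref{two:prop} it is the black or the white tessellation. Moreover the correspondence $\tau\mapsto\tau_m$ respects any given finite set of face adjacencies and of relations $\gamma\tau=\tau'$, once $m$ is large.

\smallskip
\emph{The joint.}
Let $P$ be a boundary component of $E_0$. It is the union of two triangles of $\calT/\Gamma$, with three identifications between their sides. Each identification is witnessed by an element of $\pi_1(P)$ and by finitely many tetrahedra around an edge. So for large $m$ the two corresponding triangles of $\tilde T_m$ have their sides identified in the same way, by the same elements.

We thus get a $\pi_1(P)$-equivariant simplicial map from the triangulated plane $\tilde P$ to $\tilde T_m$. Every ideal vertex of $\tilde P$ is fixed by a parabolic element of $\pi_1(P)$, so it is sent to a vertex that determines the same point of $\partial\HH$.

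Hence the two triangles straighten exactly to the triangulation of $P$. Distinct edges and triangles of $P$ have distinct straightenings, so they are distinct in $T_m$, and the surface is embedded. This contradicts our assumption. \qed

\section{Proof of Theorem \ref{formula:teo} II: the graph} \label{graph:section}

\subsection{Deleting vertices}
We need a well-known property of cubic graphs.

\begin{lemma} \label{cubic:lemma}
If deleting $k$ vertices from a cubic graph $G$ leaves a bipartite graph, then $f(G)\leq k$.
\end{lemma}
\begin{proof}
Colour the bipartite graph properly and put the $k$ vertices back one at a time. Each has at most three neighbours already coloured, so one of the two colours creates at most one monochromatic edge.
\end{proof}

In particular $f(G)$ is at most the number $m/2$ of vertices of $G$.

\subsection{The lower bound}
Let $m$ be large and let $T$ be a minimal ideal triangulation of $M_G$. By Proposition \ref{upper:prop} it has at most $5n+2f(G)\leq5n+m$ tetrahedra. For each edge $e$ of $H$, Proposition \ref{cut:prop} gives a joint $P_e$ and an embedded surface $S_e$, made of two triangles of $T$, that straightens to $P_e$.

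The surfaces $S_e$ are disjoint, since their edges have distinct straightenings. Each $S_e$ is properly homotopic to $P_e$. The $P_e$ are essential, disjoint, and pairwise non-parallel, and two such systems that are properly homotopic are ambient isotopic \cite[Section 5]{Wal}. We may therefore suppose that $S_e=P_e$ for every $e$. The isotopy does not change the straightening.

Cutting along the $P_e$ gives one manifold $Z_w$ for each vertex $w$ of $H$. It consists of $V_w$ and portions of four necks, so the colouring of $V_w$ extends to $Z_w$. Each neck contains exactly one gluing that exchanges the colours. Therefore, if $e$ joins $w$ and $w'$, the colourings of $Z_w$ and $Z_{w'}$ are opposite on $P_e$.

Let $Z_w$ contain $n_w$ cubes and $t_w$ tetrahedra of $T$. By Lemma \ref{volume:lemma} we have $t_w\geq5n_w$. We call $w$ \emph{tight} if equality holds.

If $w$ is tight, Lemma \ref{volume:lemma} and Proposition \ref{two:prop} show that the straightened tetrahedra of $Z_w$ belong to its black tessellation or to its white one. We give $w$ that colour. On each boundary component $P_e$ of $Z_w$, the straightening of $S_e$ then uses the diagonal of that colour.

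If two tight vertices are joined by an edge $e$, they see the same diagonal of $P_e$ through opposite colourings. So they have different colours, and the tight vertices span a bipartite subgraph of $H$.

By Lemma \ref{cubic:lemma}, each of the two copies of $G$ in $H$ contains at least $f(G)$ vertices that are not tight. Hence
$$c(M_G)=\sum_w t_w\geq5n+2f(G).$$
Together with Proposition \ref{upper:prop}, this proves Theorem \ref{formula:teo}. \qed

\subsection{Proof of Theorem \ref{hard:teo}}
It is NP-complete to decide whether a cubic graph $G$ has $f(G)\leq k$, see \cite{Yan}.

We may suppose that $G$ is connected. Indeed, subdividing an edge twice does not change $f$, and some optimal colouring gives different colours to the two new vertices. So we can join two components by two edges between such pairs of vertices, keeping the graph cubic and $f$ unchanged.

The finitely many exceptions to Theorem \ref{formula:teo} are decided directly. For every other $G$ we construct a triangulation of $M_G$ in polynomial time, and $f(G)\leq k$ if and only if $c(M_G)\leq5n+2k$. \qed

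\section{Shadows and stable maps} \label{shadow:section}
We finally apply the same plan to the hyperbolic pieces used in \cite{KMN}.

\subsection{Octahedral pieces}
Let $Y$ be the regular neighbourhood of a connected component of the singular set of a simple polyhedron, with $k\geq1$ vertices. It is encoded by a 4-valent graph with three \emph{strands} along each edge. At each vertex one strand joins each pair of half-edges, and the strands may be matched arbitrarily along the edges. They close up to form the circles of $\partial Y$. The \emph{length} of a circle is the number of its passages along edges.

We say that $Y$ is \emph{branchable} if these circles can be oriented so that no edge has its three strands pointing the same way.

The polyhedron $Y$ is a shadow of a cusped manifold $W(Y)$. We recall the following from \cite[Section 3]{CT}; see \cite[Section 8.2]{KMN} for the case $k=1$.
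\begin{itemize}
\item The manifold $W(Y)$ consists of $2k$ regular ideal octahedra. Above each of the $2k$ edges lies a geodesic thrice-punctured sphere made of two faces, which we call \emph{vertical}.
\item Each circle of $\partial Y$ gives a cusp, with a section tiled by unit squares. If the circle has length $q$, the \emph{vertical} slope has length 2 and every other slope has length at least $q$. The faces that meet the cusps in vertical segments are those of the vertical spheres.
\item Every shadow of a cusped manifold $M$ has at least $\vol(M)/(2v_{\rm oct})$ true vertices, where $v_{\rm oct}$ is the volume of the regular ideal octahedron.
\end{itemize}
In particular $\shc(W(Y))=k$.

Since $W(Y)$ is oriented, orienting a circle of $\partial Y$ amounts to orienting the vertical slope in its cusp. The three strands on an edge point the same way precisely when the three slopes are oriented as the boundary of the vertical sphere, for one of its two orientations. So whether $Y$ is branchable depends only on the family of vertical spheres in $W(Y)$.

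\subsection{Minimal branched shadows}

\begin{prop} \label{branch:prop}
Suppose that every circle of $\partial Y$ has length at least $3$. Then $\bsc(W(Y))=k$ if and only if $Y$ is branchable.
\end{prop}
\begin{proof}
If $Y$ is branchable, it is a branched shadow of $W=W(Y)$ with $k$ vertices.

Conversely, take a branched shadow of $W$ with $k$ vertices, where as in \cite{IK} boundary vertices are also counted. By the volume bound all $k$ are true vertices. The shadow then cuts $W$ along tori into graph manifolds and pieces $W(Y_1),\ldots,W(Y_s)$. Each $Y_i$ is branchable, and $\sum\vol W(Y_i)=\vol W$.

Let $\rho_i$ be the restriction of the holonomy of $W$ to $\pi_1W(Y_i)$. Assign equivariantly a point of $\partial\HH$ to every point of the universal cover of $W$, so that the assignment is constant on each lift of a cutting or boundary torus. This is possible because every abelian subgroup of $\pi_1(W)$ fixes a point of $\partial\HH$. Signed volumes then define a bounded singular cocycle that vanishes on the tori.

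This cocycle evaluates to $\vol W$ on $W$ and to the volume of the representation $\rho_i$ on $W(Y_i)$. It evaluates to zero on the graph manifolds, whose Gromov norm vanishes. So $\sum\vol(\rho_i)=\vol W$.

By volume rigidity \cite[Theorem 1.1]{BBI} we have $|\vol(\rho_i)|\leq\vol W(Y_i)$, with equality only if $\rho_i$ is conjugate to the holonomy of $W(Y_i)$. Equality must hold for every $i$, so each $W(Y_i)$ covers $W$. Comparing volumes, we get $s=1$ and an isometry $W(Y_1)=W$.

Let $P$ be a vertical sphere of $Y_1$. The cusp sections given by $Y$ cut out three horocusps in $P$ with disjoint interiors, bounded by curves of lengths $\ell_1,\ell_2,\ell_3\geq2$. In a thrice-punctured sphere disjointness forces $\ell_i\ell_j\leq4$ for $i\neq j$. So all three lengths equal 2, and the horocusps are pairwise tangent. The slopes of $P$ are therefore vertical for $Y$, since the other slopes have length at least 3.

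Three pairwise tangent horoballs of the octahedral packing span a face. Indeed, seen from one of them, the horoballs tangent to it have diameter 1 and sit at the vertices of a unit square grid. So $P$ is a union of faces with vertical slopes, that is, a vertical sphere of $Y$.

Both families have $2k$ members, so they coincide. Since $Y_1$ is branchable, so is $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{shadow:teo}}
Consider a finite set of variables and a family of \emph{clauses}, each a set of three variables. We suppose that every variable lies in at least two clauses, and that two clauses share at most one variable. It is NP-complete to decide whether the variables have a 2-colouring with no monochromatic clause \cite{DD}. We treat the connected components of an instance one at a time, and build a polyhedron $Y$ from each.

For each clause $\{x,y,z\}$, take an oriented circle carrying three parallel strands labelled $x,y,z$. Insert three vertices on it, one for each pair of labels. At the vertex for $\{x,y\}$:
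\begin{itemize}
\item the strand $z$ goes straight through;
\item the strand $x$ is cut and its two ends are led into a new half-edge, and likewise for $y$;\item an \emph{auxiliary} strand joins the two new half-edges.
\end{itemize}
Declare one of the three edges of the circle to be \emph{principal}. Each labelled strand is now cut into two arcs. We call principal the arc that runs along the principal edge, and \emph{secondary} the other.

For each variable $x$, order cyclically the clauses that contain it. Join the half-edge where the principal $x$-arc of a clause ends to the half-edge where that of the next clause starts. Along this new edge we match principal with principal, secondary with secondary, and auxiliary with auxiliary strands.

In the resulting $Y$, each variable gives a principal and a secondary circle. Both inherit an orientation from the clauses, and they run in opposite directions along the new edges. Both have length at least 4. The auxiliary circles have length at least 3, because the new edges join distinct clauses and two clauses share at most one variable.

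Given a branching of $Y$, colour each variable according to the direction of its principal circle. The principal edges show that no clause is monochromatic. Conversely, given such a colouring, orient both circles of each variable according to its colour, and orient the auxiliary circles arbitrarily. This is a branching.

By Proposition \ref{branch:prop} and the equality $\bsc=\smc$ of \cite[Theorem 2.2]{IK}, the colouring exists if and only if $\smc(W(Y))=\shc(W(Y))$. A triangulation of $W(Y)$ is obtained from its octahedra in polynomial time, so this equality is NP-hard to decide.

Finally, the seven lines of the Fano plane form an instance with no valid colouring. It gives a polyhedron $Y$ with 21 vertices, so $\shc(W(Y))=21<\smc(W(Y))$. \qed

\end{document}
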